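\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\LL{{\mathbb L}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathcal F}}
\newcommand\I{{\mathcal I}}
\newcommand\one{{\bf 1}}

\begin{document}

\title{Gordin's ${\mathbb L}^1$ central limit theorem for stationary random fields: sharp conditions and the role of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary random fields that are adapted to a completely commuting filtration and satisfy the $\LL^1$-projective condition. In dimension two, Gordin's theorem holds along squares with no additional condition: it suffices that the normalized first absolute moments be bounded along one sequence of rectangles. Convergence of these moments is necessary and sufficient for an orthomartingale approximation along all rectangles. This improves the main theorem of Lin, Merlev\`ede and Voln\'y. In every dimension $d\ge3$, contrary to a statement in their paper, convergence of the moments does not imply the central limit theorem. We replace it by necessary and sufficient conditions, and show that $2-2/d$ is the optimal integrability exponent for the theorem along cubes.
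\end{abstract}

\textit{Keywords:} Central limit theorem; random fields; orthomartingales; coboundaries; Esseen--Janson theorem.

\smallskip

\textit{MSC2020:} 60F05; 60G60; 60G48.

\section{Introduction and main results}

Let $T$ be an ergodic automorphism of a probability space $(\Omega,{\mathcal A},\p)$, write $Uf=f\circ T$, and let $\F_i=T^{-i}\F_0$ be a nondecreasing filtration. Our starting point is the following result from \cite{Go73}.

\begin{theorem}[Gordin]\label{gordin}
Let $f\in\LL^1$ be $\F_0$-measurable. If $\sum_{i\ge0}\E(U^if|\F_0)$ converges in $\LL^1$ and $\liminf_n n^{-1/2}\E|\sum_{i=1}^nU^if|<\infty$, then $n^{-1/2}\sum_{i=1}^nU^if$ converges in law to a centered, possibly degenerate, normal variable.
\end{theorem}

The first assumption makes $f$ the sum of an integrable martingale difference and a coboundary. The second forces the martingale difference to be in $\LL^2$, by a theorem of Esseen and Janson \cite{EJ}. We determine how much of this survives for random fields.

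Let $T_1,\dots,T_d$ be commuting automorphisms of $(\Omega,{\mathcal A},\p)$, and put $U_qf=f\circ T_q$ and $[d]=\{1,\dots,d\}$. For $i\in\Z^d$ write $T^i=\prod_qT_q^{i_q}$ and $U^if=f\circ T^i$. Let $\F_i=T^{-i}\F_0$ be nondecreasing in each coordinate and \emph{completely commuting}, that is, $\E(\E(\cdot|\F_i)|\F_j)=\E(\cdot|\F_{i\wedge j})$. Denote by $\F^{(q)}_l$ the $\sigma$-algebra generated by the $\F_i$ with $i_q\le l$, and by $\E^{(q)}_l$ the corresponding conditional expectation. For $q'\ne q$, this operator commutes with $\E^{(q')}_{l'}$ and with $U_{q'}$.

We call $D\in\LL^1$ a \emph{$q$-difference} if it is $\F^{(q)}_0$-measurable and $\E^{(q)}_{-1}D=0$. It is an \emph{orthomartingale difference} if this holds for every $q$. We set
\[
S_n(f)=\sum_{i_1=1}^{n_1}\cdots\sum_{i_d=1}^{n_d}U^if,\qquad |n|=n_1\cdots n_d ,
\]
and $n\to\infty$ means $\min_qn_q\to\infty$. For an $\F_0$-measurable $f\in\LL^p$, the projective condition is
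\begin{equation}\tag{$P_p$}
\text{the rectangular partial sums of }\sum_{i\ge0}\E(U^if|\F_0)\text{ converge in }\LL^p .
\end{equation}

We use two theorems of Voln\'y. The first \cite[Th.~4]{V18} (see also \cite{EG}) states that under $(P_p)$, with $F$ the sum of the series,
\begin{equation}\label{dec}
f=\sum_{J\subset[d]}\ \prod_{q\in J}(I-U_q)\,m_J,\qquad m_J=\prod_{q\in J}\E^{(q)}_{-1}\prod_{q\notin J}(I-\E^{(q)}_{-1})\,F .
\end{equation}
Thus $m_J\in\LL^p$ is a $q$-difference for each $q\notin J$, and $m:=m_\emptyset$ is an orthomartingale difference. The second \cite{V15} states that if $m\in\LL^2$ and at least one $T_q$ is ergodic, then
\begin{equation}\label{volny}
|n|^{-1/2}S_n(m)\to{\mathcal N}(0,\|m\|_2^2)\quad\text{in law as }n\to\infty .
\end{equation}
These variables are bounded in $\LL^2$, so their first absolute moments tend to $\sqrt{2/\pi}\,\|m\|_2$.

We begin with $d=2$; higher dimensions are treated in Section \ref{high}. With $U=U_1$ and $V=U_2$, decomposition \eqref{dec} reads
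\begin{equation}\label{dec2}
f=m+(I-U)g_1+(I-V)g_2+(I-U)(I-V)g_3 ,
\end{equation}
where $g_1$ is a $2$-difference and $g_2$ is a $1$-difference.

The closest earlier work is by Lin, Merlev\`ede and Voln\'y \cite{LMV}. They assume $(P_1)$, ergodicity of both $T_1$ and $T_2$, and four moment conditions: Gordin's condition along each axis, and finiteness of both iterated lower limits of $|n|^{-1/2}\E|S_n(f)|$. They deduce that $m\in\LL^2$, and show by an example that the coboundaries need not be negligible. Their main result \cite[Th.~6]{LMV} is the central limit theorem under the further assumption that $|n|^{-1/2}\E|S_n(f)|$ converges.

Our first result requires boundedness along a single sequence of rectangles, exactly as in Theorem \ref{gordin}.

\begin{theorem}\label{squares}
Let $d=2$. Assume $(P_1)$ and that $T_1$ or $T_2$ is ergodic. Then $m\in\LL^2$ if and only if
\begin{equation}\label{liminf}
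\liminf_{n\to\infty}\frac{\E|S_n(f)|}{\sqrt{n_1n_2}}<\infty .
\end{equation}
In that case, when $n\to\infty$ with $n_1/n_2$ bounded away from $0$ and $\infty$,
\begin{equation}\label{approx}
\|S_n(f)-S_n(m)\|_1=o(\sqrt{|n|}),
\end{equation}
and $|n|^{-1/2}S_n(f)$ converges in law to ${\mathcal N}(0,\|m\|_2^2)$.
\end{theorem}

Iterated limits allow one to apply the Esseen--Janson theorem in one direction at a time. This is impossible under \eqref{liminf}, and the weak type $(1,1)$ inequality for the square function is not available for two-parameter martingales. We argue instead by duality, constructing a bounded test function whose row and column increments are also bounded.

The restriction on $n_1/n_2$ cannot be dropped, by \cite[Th.~4]{LMV}. The next result says exactly when it is unnecessary. Let $\I_q$ be the $\sigma$-algebra of $T_q$-invariant sets and
\[
N_q(D)=\E\sqrt{\E(D^2|\I_q)}\in[0,\infty] .
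\]
This is $\|D\|_2$ when $T_q$ is ergodic.

\begin{theorem}\label{rect}
Let $d=2$. Assume $(P_1)$ and that $T_1$ or $T_2$ is ergodic. The following are equivalent.
\begin{itemize}
\item[(i)] $|n|^{-1/2}\E|S_n(f)|$ has a finite limit as $n\to\infty$.
\item[(ii)] $m\in\LL^2$ and $N_2((I-U^k)g_1)+N_1((I-V^k)g_2)=o(\sqrt k)$ as $k\to\infty$.
\item[(iii)] $m\in\LL^2$ and \eqref{approx} holds as $n\to\infty$, with no restriction on $n_1/n_2$.
\end{itemize}
Each of them implies that $|n|^{-1/2}S_n(f)$ converges in law to ${\mathcal N}(0,\|m\|_2^2)$.
\end{theorem}

This is \cite[Th.~6]{LMV} without the four moment conditions, with only one ergodic transformation, and with a converse. If neither transformation is ergodic the limit need not be normal, even for $f=m$; see \cite{WW,V15}.

Theorem 10 of \cite{LMV} asserts that convergence of the moments remains sufficient in every dimension. We show in Section \ref{high} that this is false for each $d\ge3$, and we give the correct criterion. We also show that the theorem along cubes holds under $(P_{2-2/d})$ and fails under $(P_p)$ for every $p<2-2/d$.

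Other projective criteria for commuting filtrations include the conditions of Hannan type \cite{VW} and of Maxwell--Woodroofe type \cite{PZ}. More recently, Cuny, Dedecker and Merlev\`ede \cite{CDM} obtained a criterion involving the norms $\|\E(U_q^kf|\F_0)\|_1$ and the quantile function of $f$. All three require $f\in\LL^2$, which is not assumed here.

\section{Examples}

\subsection{An example where all the iterated limits are infinite}

Let $(e_{ij})$, $(e'_{ij})$, $(e''_{ij})$ be independent i.i.d.\ centered fields with their natural filtration. Suppose that $e=e_{00}$ has variance $1$, and that $e'=e'_{00}$ and $e''=e''_{00}$ have infinite variance. Take
\[
f=e+(I-U^{-1})e'+(I-V^{-1})e'' .
\]
Then $(P_1)$ holds with $m=e$, $g_1=-U^{-1}e'$ and $g_2=-V^{-1}e''$. By Lemma \ref{one} below, $|n|^{-1/2}\E|S_n(f)|\to\infty$ whenever one side is fixed and the other tends to infinity. Thus all four moment conditions of \cite{LMV} fail. Nevertheless \eqref{liminf} holds, and $N^{-1}S_{N,N}(f)\to{\mathcal N}(0,1)$ in law.

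\subsection{An example with only one ergodic transformation}

Let $(e_{ij})$ and $(\varepsilon_{ij})$ be fields of independent random signs. Let $(\eta_i)$ be an i.i.d.\ sequence in $\LL^1\setminus\LL^2$, shifted by $T_1$ and fixed by $T_2$, the three families being independent. Let $\F_{i,j}$ be generated by the $\eta_l,e_{ll'},\varepsilon_{ll'}$ with $l\le i$ and $l'\le j$, and take
\[
f=e_{00}+\eta_0\varepsilon_{00}-\eta_{-1}\varepsilon_{-1,0} .
\]
Here $T_1$ is ergodic, $m=e_{00}$, $g_2=0$, and $N_2((I-U^k)g_1)\le2\E|\eta_0|$. Theorem \ref{rect} gives the central limit theorem along all rectangles, although neither $f$ nor $(I-U)g_1$ is in $\LL^2$.

\section{Proofs}

We may assume that the filtration generates ${\mathcal A}$. Then $\I_q\subset\F^{(q)}_l$ modulo null sets for every $l$. Indeed, an invariant function can be approximated by $\F^{(q)}_N$-measurable functions, and hence, after a shift, by $\F^{(q)}_l$-measurable ones.

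\subsection{Preliminary lemmas}

The lemmas of this subsection hold in any dimension. The first is a non-ergodic form of the Esseen--Janson theorem (compare \cite{EJ,V87}).

\begin{lemma}\label{one}
If $D$ is a $q$-difference, then $k^{-1/2}\|\sum_{i=1}^kU_q^iD\|_1$ is at most $N_q(D)$ and tends to $\sqrt{2/\pi}\,N_q(D)$ as $k\to\infty$.
\end{lemma}

\noindent{\bf Proof.} Let $v=\E(D^2|\I_q)$. Suppose first that $v<\infty$ a.s. The upper bound follows from orthogonality given $\I_q$. For each $K$, the function $D\one_{v\le K}$ is a $q$-difference in $\LL^2$. By the martingale central limit theorem \cite[Th.~3.2]{HH}, its normalized sums converge in law to $\sqrt v\,\one_{v\le K}Z$, with $Z$ an independent standard normal variable. Their first absolute moments converge too. The set $\{v>K\}$ contributes between $0$ and $\E(\sqrt v\,\one_{v>K})$, so it remains to let $K\to\infty$.

Suppose now that $\p(v=\infty)>0$. Burkholder's inequality \cite{Bu} gives
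\[
K\,\p\Big(\frac1k\sum_{i=1}^kU_q^iD^2>K^2\Big)\le\frac3{\sqrt k}\Big\|\sum_{i=1}^kU_q^iD\Big\|_1 .
\]
By the ergodic theorem, the lower limit of the right-hand side is at least $K\,\p(v=\infty)$, for every $K$. \hfill$\square$

\medskip

For $K\subset[d]$ let $n_K=(n_q)_{q\in K}$, and let $S_{n_K}$ denote summation in the directions of $K$ only. The next lemma is standard; see \cite[Lemma 3.1]{VW} for (b).

\begin{lemma}\label{trunc}
Let $K\neq\emptyset$ and let $D$ be a $q$-difference for every $q\in K$.

(a) If $D\in\LL^p$ with $1\le p<2$, then $\|S_{n_K}(D)\|_p=o(|n_K|^{1/p})$ as $n_K\to\infty$.

(b) If $D\in\LL^2$, then the variables $S_{n_K}(D)^2/|n_K|$ have mean $\|D\|_2^2$ and are uniformly integrable.
\end{lemma}

\noindent{\bf Proof.} Let $1\le p\le 2$ and $D\in\LL^p$. The bounded functions $D_l=\prod_{q\in K}(\E^{(q)}_0-\E^{(q)}_{-1})(D\one_{|D|\le l})$ converge to $D$ in $\LL^p$. Burkholder's inequalities, applied in one direction after another, give
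\[
\|S_{n_K}(D_l)\|_4\le C|n_K|^{1/2}\|D_l\|_4,\qquad \|S_{n_K}(D-D_l)\|_p\le C|n_K|^{1/p}\|D-D_l\|_p .
\]
For $p=1$ the second bound is the triangle inequality. Together with orthogonality, these bounds give both claims. \hfill$\square$

\medskip

The third lemma extends a truncation argument from the proof of \cite[Prop.~9]{LMV}.

\begin{lemma}\label{orth}
Let $\I$ be a $\sigma$-algebra and $N(Y)=\E\sqrt{\E(Y^2|\I)}$. Suppose that $(M_k^2)$ is uniformly integrable, that $\|R_k\|_1\to0$, and that $\limsup_k\,(N(M_k+R_k)-N(M_k))\le0$. Then $N(R_k)\to0$.
\end{lemma}

\noindent{\bf Proof.} Since $N$ satisfies the triangle inequality, $N(R_k)$ is bounded for large $k$. Let $A,B,C$ be the conditional expectations of $M_k^2$, $R_k^2$, $M_kR_k$ given $\I$. Splitting according to whether $|M_k|\le\lambda$ and using the Cauchy--Schwarz inequality, we get
\[
\E\sqrt{|C|}\le(\lambda\|R_k\|_1)^{1/2}+N(R_k)^{1/2}\big(\E M_k^2\one_{|M_k|>\lambda}\big)^{1/4} .
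\]
Hence $\E\sqrt{|C|}\to0$. As $N(M_k+R_k)=\E\sqrt{A+B+2C}$, the nonnegative variable $\Delta=\sqrt{A+B}-\sqrt A$ satisfies $\E\Delta\to0$. Finally $B=\Delta^2+2\Delta\sqrt A$, so
\[
N(R_k)\le\E\Delta+(2N(M_k)\,\E\Delta)^{1/2}\to0 .\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{squares}}

Suppose that $m\in\LL^2$. By \eqref{dec2} and Lemma \ref{trunc}(a),
\[
\|S_n(f-m)\|_1\le2\Big\|\sum_{j=1}^{n_2}V^jg_1\Big\|_1+2\Big\|\sum_{i=1}^{n_1}U^ig_2\Big\|_1+4\|g_3\|_1=o(n_1+n_2),
\]
an estimate already used for squares in \cite{LMV}. When the sides are comparable this gives \eqref{approx}, hence the central limit theorem by \eqref{volny}, and also \eqref{liminf}.

It remains to prove that \eqref{liminf} fails if $m\notin\LL^2$. The test function plays the role that Riesz products play in the classical proofs of Khintchine's inequality. It comes from the following deterministic lemma, which extracts the ``orthomartingale part'' of $\sin X_{n_1n_2}$.

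\begin{lemma}\label{taylor}
Given real numbers $x_{ij}$, $1\le i\le n_1$, $1\le j\le n_2$, put
\[
a_{ij}=\sum_{l\le j}x_{il},\qquad b_{ij}=\sum_{l\le i}x_{lj},\qquad X_{ij}=\sum_{l\le i}a_{lj},
\]
empty sums being zero. Suppose that $\sum_iA_i^2\le1$, $\sum_jB_j^2\le1$ and, for all $i,j$,
\[
|a_{ij}|\le A_i,\qquad\sum_lx_{il}^2\le A_i^2,\qquad|b_{ij}|\le B_j,\qquad\sum_lx_{lj}^2\le B_j^2 .
\]
Then the numbers $\varphi_{ij}=x_{ij}\cos X_{i-1,j-1}-a_{i,j-1}b_{i-1,j}\sin X_{i-1,j-1}$ satisfy
\[
\Big|\sum_j\varphi_{ij}\Big|\le3A_i,\qquad\Big|\sum_i\varphi_{ij}\Big|\le3B_j,\qquad\Big|\sum_{i,j}\varphi_{ij}\Big|\le4 .
\]
\end{lemma}

\noindent{\bf Proof.} Let $G(X,b)=\sin(X+b)-\sin X-b\cos X$. Then
\[
|G|,\ |G_X|,\ |G_{XX}|\le b^2/2,\qquad|G_b|,\ |G_{Xb}|\le|b|,\qquad|G_{bb}|\le1 .
\]
Since $X_{i-1,j}=X_{i-1,j-1}+b_{i-1,j}$, a direct computation gives
\[
\varphi_{ij}=a_{ij}\cos X_{i-1,j}-a_{i,j-1}\cos X_{i-1,j-1}-D_{ij},
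\]
where $D_{ij}=(a_{i,j-1}G_X+x_{ij}G_b)(X_{i-1,j-1},b_{i-1,j})$. Hence
\[
\sum_j\varphi_{ij}=a_{in_2}\cos X_{i-1,n_2}-\sum_jD_{ij},\qquad\sum_j|D_{ij}|\le\sum_j\Big(\frac{A_iB_j^2}2+|x_{ij}|B_j\Big)\le\frac32A_i .
\]
This proves the first bound, and the second follows by symmetry.

For the third, note that $(a_{i,j-1},x_{ij})$ is the increment of $(X_{i,j-1},b_{ij})$ in $i$. By Taylor's formula, $D_{ij}$ differs from $G(X_{i,j-1},b_{ij})-G(X_{i-1,j-1},b_{i-1,j})$ by at most $A_i^2B_j^2/4+A_iB_j|x_{ij}|+x_{ij}^2/2$. These errors add up to at most $7/4$. Telescoping in $i$ gives
\[
\Big|\sum_{i,j}D_{ij}\Big|\le\frac74+\sum_j\frac{B_j^2}2\le\frac94 .
\]
Finally, $\sum_ia_{in_2}\cos X_{i-1,n_2}$ differs from $\sin X_{n_1n_2}$ by at most $\sum_iA_i^2/2\le1/2$. \hfill$\square$

\medskip

Assume now that $m\notin\LL^2$ and, by symmetry, that $T_1$ is ergodic. We write $h_{ij}=U^iV^jh$ and $m_{ij}=U^iV^jm$, and set
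\[
\alpha=n_1^{-1/2},\qquad\beta=n_2^{-1/2},\qquad\sigma=10^{-5},\qquad P_{ij}=(\E^{(1)}_i-\E^{(1)}_{i-1})(\E^{(2)}_j-\E^{(2)}_{j-1}).
\]

\smallskip\noindent\emph{Step 1: a bounded orthomartingale difference correlated with $m$.} Fix $k\ge\|m\|_1$. Let $\psi=\max(-k,\min(m,k))$ and
\[
t^2=\E(m\psi)=\E m^2\one_{|m|\le k}+k\,\E|m|\one_{|m|>k} .
\]
Then $0<t\le k$, and $t\to\infty$ as $k\to\infty$. For every bounded $Y$,
\begin{equation}\label{holder}
\E|Ym|\le t\|Y\|_2+(t^2/k)\|Y\|_\infty .
\end{equation}
Put $h=(\sigma/t)P_{00}\psi$ and $L=4\sigma k/t\ge4\sigma$. Then $\|h\|_2\le\sigma$ and $|h|\le L$, so
\begin{equation}\label{hm}
\E(hm)=\sigma t,\qquad\E|hm|\le5\sigma t .
\end{equation}
Let $\rho=\sigma^2+\E(h^2|\I_2)$ and $\rho'=\rho+\E^{(1)}_{-1}\rho$. Both are $V$-invariant and $\F_{0,j}$-measurable for every $j$. Since $\E\rho'\le4\sigma^2$ and $\rho'\le4L^2$, inequality \eqref{holder} gives
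\begin{equation}\label{rhom}
\E(\sqrt{\rho'}\,|m|)\le10\sigma t .
\end{equation}
Write $\rho_i=U^i\rho$ and $\rho'_i=U^i\rho'$. From now on $k$ is fixed and $n\to\infty$, with $2L\max(\alpha,\beta)\le\sigma$.

\smallskip\noindent\emph{Step 2: stopping rows and columns simultaneously.} Let $\theta_i$ be the indicator of $\{\alpha^2\sum_{1\le l<i}\rho'_l\le5\sigma^2\}$. It is $\F_{i-1,j}$-measurable for every $j$, and $\p(\theta_{n_1}=0)\to0$ because $T_1$ is ergodic. By recursion on $i+j$, define
\[
y_{ij}=\alpha\beta\,\theta_iu_{ij}v_{ij}h_{ij},\qquad y'_{ij}=(I-\E^{(2)}_{j-1})y_{ij},\qquad y''_{ij}=(I-\E^{(1)}_{i-1})y_{ij},
\]
where $u_{ij}$ and $v_{ij}$ are the indicators of the events
\begin{align*}
&\Big\{\max\Big(\Big(\sum_{r\le l}y'_{ir}\Big)^2,\ \sum_{r\le l}y'^{\,2}_{ir}\Big)\le100\alpha^2\rho_i\ \text{ for all }l<j\Big\},\\
&\Big\{\max\Big(\Big(\sum_{r\le l}y''_{rj}\Big)^2,\ \sum_{r\le l}y''^{\,2}_{rj}\Big)\le100\beta^2\sigma^2\ \text{ for all }l<i\Big\},
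\end{align*}
respectively. Inductively, $u_{ij}$ is $\F_{i,j-1}$-measurable and $v_{ij}$ is $\F_{i-1,j}$-measurable. It follows that $y'_{ij}=0$ on $\{\theta_iu_{ij}=0\}$ and $y''_{ij}=0$ on $\{v_{ij}=0\}$.

We also have $|y'_{ij}|\le2L\alpha\beta\le\alpha\sqrt{\rho_i}$. Hence the partial sums and the $\ell^2$-norm of the row $(y'_{ij})_j$ are bounded by $11\alpha\theta_i\sqrt{\rho_i}$. In the same way, those of the column $(y''_{ij})_i$ are bounded by $11\beta\sigma$. Now set
\[
x_{ij}=P_{ij}y_{ij}=(I-\E^{(1)}_{i-1})y'_{ij}=(I-\E^{(2)}_{j-1})y''_{ij} .
\]
By the conditional Minkowski and Jensen inequalities, the hypotheses of Lemma \ref{taylor} hold a.s.\ with
\[
A_i=16\alpha\theta_i\sqrt{\rho'_i},\qquad B_j=22\beta\sigma .
\]
Indeed, $\sum_iA_i^2\le256(5\sigma^2+4L^2\alpha^2)\le1$ and $\sum_jB_j^2=484\sigma^2\le1$.

Stopping is unlikely. The row $(y'_{ij})_j$ is a martingale difference sequence with $\sum_j\E(y'^{\,2}_{ij}|\I_2)\le\alpha^2\rho_i$. Likewise the column $(y''_{ij})_i$ is one with $\sum_i\E y''^{\,2}_{ij}\le\beta^2\sigma^2$. Moreover $\E X_{n_1j}^2\le\sigma^2$. The inequalities of Doob and Markov give
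\begin{equation}\label{stop}
\p(u_{in_2}=0\,|\,\I_2)\le0.02,\qquad\p(v_{n_1j}=0)\le0.02,\qquad\E\max_i(1-\cos X_{ij})\le2\sigma^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: testing against $S_n(m)$.} Let $\Phi=\sum_{i,j}\varphi_{ij}$, so that $|\Phi|\le4$. Observe that $P_{ij}\varphi_{ij}=\varphi_{ij}$. For the second term of $\varphi_{ij}$, this holds because $a_{i,j-1}$ is $\F_{i,j-1}$-measurable and killed by $\E^{(1)}_{i-1}$, while $b_{i-1,j}$ is $\F_{i-1,j}$-measurable and killed by $\E^{(2)}_{j-1}$. Thus $\E(\Phi m_{ij})=\E(\varphi_{ij}m_{ij})$. Since $P_{ij}$ also fixes $m_{ij}\cos X_{i-1,j-1}$, we obtain
\begin{align}
\alpha\beta\,\E(\Phi S_n(m))={}&\alpha^2\beta^2\sum_{i,j}\E\big(\theta_iu_{ij}v_{ij}\cos(X_{i-1,j-1})\,h_{ij}m_{ij}\big)\notag\\
&-\alpha\beta\sum_{i,j}\E\big(a_{i,j-1}b_{i-1,j}\sin(X_{i-1,j-1})\,m_{ij}\big).\label{pair}
\end{align}
By \eqref{rhom}, the second line is at most $352\sigma\,\E(\sqrt{\rho'}|m|)\le0.04\,\sigma t$ in absolute value.

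In the first line, the weight multiplying $h_{ij}m_{ij}$ differs from $1$ by at most
\[
(1-u_{in_2})+\Big[(1-\theta_{n_1})+(1-v_{n_1j})+\max_l(1-\cos X_{l,j-1})\Big] .
\]
The first term does not depend on $j$, and the bracket does not depend on $i$. By the mean ergodic theorem and stationarity,
\[
\beta^2\sum_j|h_{ij}m_{ij}|-\E(U^i|hm|\,|\,\I_2)\to0,\qquad\alpha^2\sum_i|h_{ij}m_{ij}|-\E|hm|\to0
\]
in $\LL^1$, uniformly in $i$ and in $j$ respectively. By \eqref{hm} and \eqref{stop}, the first line of \eqref{pair} is therefore at least $\sigma t-(0.04+2\sigma^2)5\sigma t-o(1)$. Altogether,
\begin{equation}\label{lower}
\alpha\beta\,\E(\Phi S_n(m))\ge0.75\,\sigma t-o(1).
\end{equation}

\smallskip\noindent\emph{Step 4: the coboundaries.} We have $S_n((I-U)g_1)=\sum_jV^j(U-U^{n_1+1})g_1$. The $j$-th term is fixed by $\E^{(2)}_j-\E^{(2)}_{j-1}$, and this operator maps $\Phi$ to $\sum_i\varphi_{ij}$. By Lemma \ref{taylor},
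\[
\alpha\beta\,|\E(\Phi S_n((I-U)g_1))|\le\alpha\beta\sum_j6B_j\|g_1\|_1=132\,\sigma\alpha\|g_1\|_1\to0 .
\]
Since $A_i\le32L\alpha$, the term with $g_2$ is similarly at most $192L\beta\|g_2\|_1$. The term with $g_3$ is at most $16\alpha\beta\|g_3\|_1$.

Hence \eqref{lower} holds with $f$ in place of $m$. As $|\Phi|\le4$, the lower limit in \eqref{liminf} is at least $\sigma t/6$. Letting $k\to\infty$ shows that it is infinite. \hfill$\square$

\subsection{Proof of Theorem \ref{rect}}

By Lemma \ref{one}, $|n|^{-1/2}\|S_n((I-U)g_1)\|_1\le n_1^{-1/2}N_2((I-U^{n_1})g_1)$ for every $n_2$, and a symmetric bound holds for $g_2$. So (ii) implies (iii). By \eqref{volny}, (iii) implies (i) and the central limit theorem.

Assume (i). Theorem \ref{squares} shows that $m\in\LL^2$ and, by looking at squares, that $|n|^{-1/2}\E|S_n(f)|$ and $|n|^{-1/2}\E|S_n(m)|$ have the same limit. As in \cite{LMV}, we compare this limit with an iterated one. Consider the $2$-differences
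\[
M_k=k^{-1/2}\sum_{i=1}^kU^im,\qquad R_k=k^{-1/2}(U-U^{k+1})g_1 .
\]
Fix $n_1=k$ and let $n_2\to\infty$. The sums coming from $g_2$ and $g_3$ stay bounded in $\LL^1$. By Lemma \ref{one}, the two normalized moments tend to $\sqrt{2/\pi}\,N_2(M_k+R_k)$ and $\sqrt{2/\pi}\,N_2(M_k)$ respectively. Therefore $N_2(M_k+R_k)-N_2(M_k)\to0$ as $k\to\infty$, and Lemmas \ref{trunc}(b) and \ref{orth} give $N_2(R_k)\to0$. Exchanging the directions completes the proof of (ii). \hfill$\square$

\section{Extension to higher dimensions}\label{high}

Put $p_d=2-2/d$, so that $p_2=1$. We write $S_N$ for the sum over the cube $n=(N,\dots,N)$. The first result is the counterpart of Theorem \ref{squares}.

\begin{theorem}\label{cubes}
Let $d\ge3$.

(a) Assume that some $T_q$ is ergodic, that $(P_{p_d})$ holds, and that
\[
\liminf_{N\to\infty}N^{-d/2}\|S_N(f)\|_{p_d}<\infty .
\]
Then $m\in\LL^2$ and $N^{-d/2}S_N(f)$ converges in law to ${\mathcal N}(0,\|m\|_2^2)$.

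(b) For each $p\in[1,p_d)$ there are a Bernoulli action and $f\in\LL^2$, satisfying $(P_p)$ and $\sup_n|n|^{-1/2}\|S_n(f)\|_2<\infty$, such that $N^{-d/2}S_N(f)$ does not converge in law.
\end{theorem}

For arbitrary rectangles we have the following characterization.

\begin{theorem}\label{general}
Let $d\ge2$. Assume $(P_1)$, that every $T_q$ is ergodic, and that
\[
\Lambda:=\sqrt{\pi/2}\ \limsup_{n\to\infty}|n|^{-1/2}\E|S_n(f)|<\infty .
\]
Then $\|m\|_2\le\Lambda$, and the following are equivalent.
\begin{itemize}
\item[(a)] $|n|^{-1/2}S_n(f)$ converges in law to ${\mathcal N}(0,\|m\|_2^2)$.
\item[(b)] $\Lambda=\|m\|_2$.
\item[(c)] $\|\prod_{q\in J}(I-U_q^{n_q})m_J\|_2=o(\sqrt{|n_J|})$ as $n_J\to\infty$, for all $\emptyset\subsetneq J\subsetneq[d]$.
\item[(d)] The approximation \eqref{approx} holds as $n\to\infty$.
\end{itemize}
Under $(P_{p_d})$, and so always when $d=2$, they are also equivalent to each of:
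\begin{itemize}
\item[(e)] $|n|^{-1/2}S_n(f)$ converges in law.
\item[(f)] $|n|^{-1/2}\E|S_n(f)|$ converges.
\end{itemize}
\end{theorem}

Under $(P_1)$ alone, the last two equivalences break down as soon as $d\ge3$.

\begin{theorem}\label{counter}
For every $d\ge3$ there are mixing transformations $T_1,\dots,T_d$, a completely commuting filtration and an $\F_0$-measurable $f\in\LL^2$ with $m=0$ such that
\[
\sum_{i\ge0}\|\E(U^if|\F_0)\|_1<\infty,\qquad\sup_n\frac{\|S_n(f)\|_2}{\sqrt{|n|}}<\infty,\qquad\lim_{n\to\infty}\frac{\E|S_n(f)|}{\sqrt{|n|}}=\sqrt{\frac2\pi},
\]
but $|n|^{-1/2}S_n(f)$ does not converge in law. There is also an $f$ with $m=0$ and the three displayed properties for which $|n|^{-1/2}S_n(f)$ converges in law to ${\mathcal N}(0,1)$.
\end{theorem}

\begin{remark}
The first function in Theorem \ref{counter} satisfies all the hypotheses of \cite[Th.~10]{LMV}, so the central limit theorem stated there fails for $d\ge3$. The step that does not extend from $d=2$ is the negligibility of the coboundaries along cubes.

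One question remains open here. For $d\ge3$, we do not know whether $(P_1)$ and boundedness of $|n|^{-1/2}\E|S_n(f)|$ along a single sequence $n\to\infty$ force $m\in\LL^2$. By Theorem \ref{cubes}(b), a positive answer would not give a central limit theorem, even along cubes.
\end{remark}

\subsection{Proofs of Theorems \ref{cubes}(a) and \ref{general}}

Assume $(P_{p_d})$. By Lemma \ref{trunc}(a), the term of \eqref{dec} indexed by $J\ne\emptyset,[d]$ has a sum over the cube whose $\LL^{p_d}$-norm is $o(N^{(d-|J|)/p_d})$. For $J=[d]$ this norm is bounded. Since $(d-1)/p_d=d/2$,
\begin{equation}\label{cube}
\|S_N(f)-S_N(m)\|_{p_d}=o(N^{d/2}).
\end{equation}

\noindent{\bf Proof of Theorem \ref{cubes}(a).} As $p_d>1$, Burkholder's inequality for orthomartingales \cite{Fa} gives $\|S_N(m^2)^{1/2}\|_{p_d}\le C\|S_N(m)\|_{p_d}$. Apply the mean ergodic theorem to $m^2\wedge K$ and let $K\to\infty$. This yields
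\[
\|m\|_2\le C\liminf_NN^{-d/2}\|S_N(m)\|_{p_d},
\]
which is finite by \eqref{cube}. The conclusion follows from \eqref{volny} and \eqref{cube}. \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{general}.} Let $f_J=\prod_{q\in J}(I-U_q)m_J$ and
\[
R_J=|n_J|^{-1/2}S_{n_J}(f_J),\qquad G_K=|n_K|^{-1/2}\sum_{J\subset K}S_{n_K}(f_J) .
\]
Then $G_\emptyset=m$, $G_{[d]}=|n|^{-1/2}S_n(f)$, and $\|R_J\|_1\to0$ as $n_J\to\infty$ for $J\ne\emptyset$. Condition (c) says that $\|R_J\|_2\to0$ for $J\ne\emptyset,[d]$.

If $q\notin K$, then $G_K$ is a $q$-difference. For fixed $n_K$, the variable $G_{K\cup\{q\}}$ differs from $n_q^{-1/2}\sum_{i=1}^{n_q}U_q^iG_K$ by a term tending to $0$ in $\LL^1$ as $n_q\to\infty$. Hence
\[
\|G_K\|_2=\sqrt{\pi/2}\lim_{n_q\to\infty}\|G_{K\cup\{q\}}\|_1,\qquad\|G_K\|_2\le\liminf_{n_q\to\infty}\|G_{K\cup\{q\}}\|_2 .
\]
The equality is Lemma \ref{one}. The inequality follows from it if $G_K\notin\LL^2$, and from the martingale central limit theorem and Fatou's lemma otherwise. Use the equality for $|K|=d-1$, and then the inequality in a descending induction. We get
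\begin{equation}\label{GK}
\|m\|_2\le\Lambda,\qquad\limsup_{n_K\to\infty}\|G_K\|_2\le\Lambda\quad(\emptyset\subsetneq K\subsetneq[d]).
\end{equation}
With $M_K=|n_K|^{-1/2}S_{n_K}(m)$, we have for $K\neq\emptyset$
\begin{equation}\label{split}
G_K=M_K+R_K+\sum_{\emptyset\subsetneq J\subsetneq K}|n_K|^{-1/2}S_{n_K}(f_J) .
\end{equation}
By orthogonality in the directions of $K\setminus J$, the term indexed by $J$ has $\LL^2$-norm $\|R_J\|_2$ whenever this is finite.

From \eqref{GK} and \eqref{split}, induction on $|K|$ shows that $\limsup\|R_K\|_2<\infty$ for $K\ne[d]$. So, for large $n$, $G_{[d]}$ is the sum of a term bounded in $\LL^2$ and a term tending to $0$ in $\LL^1$. Convergence in law therefore entails convergence of first absolute moments. This gives (a)$\Rightarrow$(b) and (e)$\Rightarrow$(f).

Assume (b). Let $\emptyset\subsetneq K\subsetneq[d]$, and suppose inductively that $\|R_J\|_2\to0$ for all $\emptyset\subsetneq J\subsetneq K$. By \eqref{GK} and \eqref{split},
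\[
\limsup\|M_K+R_K\|_2\le\|m\|_2=\|M_K\|_2 .
\]
Lemma \ref{trunc}(b) and Lemma \ref{orth}, with trivial $\I$, give $\|R_K\|_2\to0$. This proves (c).

Next, (c)$\Rightarrow$(d) by \eqref{split} with $K=[d]$, and (d)$\Rightarrow$(a) by \eqref{volny}. Clearly (a)$\Rightarrow$(e). Finally, under $(P_{p_d})$, \eqref{cube} and \eqref{volny} identify the limit in (f) as $\sqrt{2/\pi}\,\|m\|_2$, so (f)$\Rightarrow$(b). \hfill$\square$

\subsection{Proof of Theorem \ref{cubes}(b)}

Both counterexamples use rare and large innovations, as does \cite[Th.~4]{LMV}. We combine them with dyadic filters. For $k\ge0$ let
\[
A_{q,k}=2^{-k}\sum_{0\le j<2^k}U_q^{-j},\qquad B_{q,k}=A_{q,k}-A_{q,k+1} .
\]
Given $n$, put $\ell_q=\lfloor\log_2n_q\rfloor$. Then
\begin{equation}\label{filter}
\sum_{i=1}^{n_q}U_q^iB_{q,k}=\sum_jc_jU_q^j\quad\text{with}\quad|c_j|\le1,\quad\sum_jc_j^2\le4n_q2^{-|k-\ell_q|} .
\end{equation}
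Indeed, each $c_j$ is a difference of two numbers in $[0,1]$. If $k\le\ell_q$, at most $2^{k+2}$ of them are nonzero. If $k>\ell_q$, then $|c_j|\le n_q2^{-k}$ and $\sum_j|c_j|\le2n_q$.

Let ${\mathcal K}=\{j^2:j\ge1\}$. Take independent i.i.d.\ fields $(U^ie_k)_{i\in\Z^d}$, $k\in{\mathcal K}$, with their natural filtration, where $e_k=\pm2^{dk/2}$ with probability $2^{-dk-1}$ each and $e_k=0$ otherwise. Define
\[
f=\sum_{k\in{\mathcal K}}B_{1,k}e_k .
\]
By \eqref{filter},
\begin{equation}\label{var}
|n|^{-1}\|S_n(B_{1,k}e_k)\|_2^2\le4\cdot2^{-|k-\ell_1|} .
\end{equation}
So $f\in\LL^2$ and the normalized sums are bounded in $\LL^2$.

The projective series of $B_{1,k}e_k$ has finitely many nonzero terms. Its partial sums have the form $\sum_{0\le j<2^{k+1}}c'_jU_1^{-j}e_k$ with $|c'_j|\le2$, so their $\LL^p$-norms are at most
\[
C2^{k/p}\|e_k\|_p=C2^{k(d/2-(d-1)/p)} .
\]
This is summable in $k$ when $p<p_d$, and $(P_p)$ follows.

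Along $N=2^{j^2+j}$, \eqref{var} shows that $N^{-d/2}S_N(f)\to0$ in $\LL^2$. Along $N=2^k$ with $k\in{\mathcal K}$, it shows that $N^{-d/2}S_N(f)$ differs from $Z_k=N^{-d/2}S_N(B_{1,k}e_k)$ by a term tending to $0$ in $\LL^2$. In this case $c_j=(N-j+1)/(2N)$ for $1\le j\le N$, so $\E Z_k^2\ge1/12$. The coefficients of $Z_k$ are bounded by $N^{-d/2}$ and $\E e_k^4=N^d$, so $\E Z_k^4$ is bounded. Hence $Z_k$ does not tend to $0$ in probability, and there is no limit law. \hfill$\square$

\subsection{Proof of Theorem \ref{counter}}

For $k\in{\mathbb N}^d$, where ${\mathbb N}=\{0,1,\dots\}$, let $B_k=\prod_qB_{q,k_q}$. The next lemma produces a field that behaves like a prescribed orthomartingale at each scale $\ell=(\lfloor\log_2n_q\rfloor)_q$.

\begin{lemma}\label{slow}
Let $(Y_k)_{k\in{\mathbb N}^d}$ be orthomartingale differences, bounded in $\LL^2$, such that $\|Y_{k+j}-Y_k\|_2\to0$ as $k\to\infty$ for every $j\in\Z^d$. Then $f=\sum_kB_kY_k$ converges in $\LL^2$, $\sup_n|n|^{-1/2}\|S_n(f)\|_2<\infty$, and $\|S_n(f)-S_n(Y_\ell)\|_2=o(\sqrt{|n|})$.
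\end{lemma}

\noindent{\bf Proof.} For an orthomartingale difference $Y\in\LL^2$, \eqref{filter} and orthogonality give
\[
|n|^{-1/2}\|S_n(B_kY)\|_2\le2^d\prod_q2^{-|k_q-\ell_q|/2}\,\|Y\|_2 .
\]
This proves the first two claims. By telescoping, $\sum_{k\ge0}B_{q,k}Y=Y$ for each $q$. So $f-Y_\ell=\sum_kB_k(Y_k-Y_\ell)$, and the last claim follows by dominated convergence. \hfill$\square$

\medskip

We shall choose the $Y_k$ so that the conditional variance of $|n|^{-1/2}S_n(Y_\ell)$ is close to $(1+\phi\zeta)^2$. Here $\zeta$ is a random sign and $\phi\in[0,1)$ oscillates with $n$. The first absolute moment does not depend on $\phi$, but the law does.

\smallskip\noindent\emph{Step 1: the probability space.} Let ${\mathcal B}=\{10,10^2,10^3,\dots\}$. For $r\ge10$, let $b(r)\in{\mathcal B}$ satisfy $b(r)\le r<10b(r)$. Take the following mutually independent objects, for $r\ge10$, $i\in\Z^d$ and $b\in{\mathcal B}$:
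\begin{itemize}
\item standard Gaussian vectors $\varepsilon_{r,i}$ in ${\mathbb R}^5$;
\item variables $\xi_{r,i}$, equal to $\pi_r^{-1/2}$ with probability $\pi_r=4^{-r}r^{-2d-2}$ and to $0$ otherwise;
\item stationary Markov chains $(z_{b,j})_{j\in\Z}$ on $\{-1,1\}$ that change sign with probability $2^{-5b}$ at each step.
\end{itemize}
Put $\zeta_{b,i}=z_{b,i_1+\dots+i_d}$, and let $T_q$ be the shift of $i_q$. Each $T_q$ is a product of mixing transformations, hence mixing. Let ${\mathcal E}$ be generated by all the $\xi_{r,i}$ and $\zeta_{b,i}$. The filtration $\F_i={\mathcal E}\vee\sigma(\varepsilon_{r,j}:r\ge10,\ j\le i)$ is completely commuting.

\smallskip\noindent\emph{Step 2: the function.} Fix $\delta\in\{0,1/100\}$, and let $a(t)=(1-10|t-1|)_+$ and $c(t)=\delta\,a(t-1/2)$. With $b=b(r)$, set
\[
\gamma_r=c\Big(\frac rb\Big)-c\Big(\frac{r-1}b\Big),\qquad\gamma'_r=\frac12\Big[c\Big(\frac rb\Big)^2-c\Big(\frac{r-1}b\Big)^2\Big] .
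\]
Then $|\gamma_r|+|\gamma'_r|\le0.11/b$, and both numbers vanish unless $1.4b<r\le1.7b$. For $\kappa\in{\mathbb N}$ and $z=\pm1$, write $a=a(\kappa/b)$ and
\[
w=(\kappa/r^2-|\gamma_r|a^2-|\gamma'_r|a^4)^{1/2} .
\]
This is well defined, because $\kappa/r^2\ge0.3/b$ when $a\ne0$ and $r\le1.7b$. Define
\begin{align*}
v_{r,1}(\kappa,z)&=\big(w,\,0,\,0,\ |\gamma_r|^{1/2}a,\ |\gamma'_r|^{1/2}a^2\big),\\
v_{r,2}(\kappa,z)&=\big(0,\,w,\,0,\ z\,{\rm sgn}(\gamma_r)|\gamma_r|^{1/2}a,\ {\rm sgn}(\gamma'_r)|\gamma'_r|^{1/2}a^2\big),\\
v_{r,3}(\kappa,z)&=\big(0,\,0,\,\sqrt\kappa/r,\,0,\,0\big).
\end{align*}
Each of these vectors has squared length $\kappa/r^2$.

For $k\in{\mathbb N}^d$ put $(\kappa_1,\kappa_2,\kappa_3)=(k_1,\,k_2,\,k_3+\dots+k_d)$ and, for $\nu=1,2,3$,
\begin{equation}\label{chi}
\chi_{r,\nu}(k)=\one_{\kappa_\nu<r}-\sum_{\nu'\ne\nu}\one_{\kappa_\nu+\kappa_{\nu'}<r} .
\end{equation}
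This number lies in $\{-1,0,1\}$ and vanishes unless $\kappa_\nu<r$. Finally, let
\[
F_r(k,z)=\sum_{\nu=1}^3\chi_{r,\nu}(k)\,v_{r,\nu}(\kappa_\nu,z),\qquad Y_k=\sum_{r\ge10}\xi_{r,0}\,\langle F_r(k,\zeta_{b(r),0}),\varepsilon_{r,0}\rangle,
\]
and $f=\sum_kB_kY_k$.

We check the hypotheses of Lemma \ref{slow}. The $Y_k$ are orthomartingale differences. We have $|F_r|^2\le3\sum_\nu\one_{\kappa_\nu<r}\kappa_\nu/r^2\le9/r$, and summing the first bound over $r$ gives $\|Y_k\|_2^2\le9$. Next fix $j\in\Z^d$, let $k\to\infty$, and compare the $\nu$-th summands of $F_r(k,z)$ and $F_r(k+j,z)$.

The factors $\chi_{r,\nu}$ differ for boundedly many $r$, all at least $\kappa_\nu-O(1)$. Each such $r$ contributes $O(1/r)$ to the squared distance. Among the other $r$, only those with $r>\kappa_\nu$ matter, and each contributes $O(r^{-2})$. This is because every coordinate of $v_{r,\nu}(\cdot,z)$ is, up to a constant sign, the square root of a function with Lipschitz constant $O(r^{-2})$. Thus $\|Y_{k+j}-Y_k\|_2^2=O(1/\min_\nu\kappa_\nu)\to0$, and Lemma \ref{slow} applies.

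\smallskip\noindent\emph{Step 3: the projective condition.} Write $f=\sum_rf^{(r)}$, where $f^{(r)}$ collects the terms containing $\varepsilon_r$. Expanding \eqref{chi} splits the $r$-th term of $Y_k$ into nine pieces. Each piece depends only on $(k_q)_{q\in J}$ for some $\emptyset\subsetneq J\subsetneq[d]$, and vanishes unless $\sum_{q\in J}k_q<r$. Summation over the remaining coordinates removes their filters. Hence $f^{(r)}$ is a sum of at most $9r^{d-1}$ terms of the form
\[
g=\prod_{q\in J}B_{q,k_q}Y,\qquad\sum_{q\in J}k_q<r,
\]
where $Y$ is an orthomartingale difference with $\|Y\|_1\le\sqrt{\pi_r}$.

Now $\E(U^{i-u}Y|\F_0)=0$ unless $i\le u$. Also, $B_{q,k}$ is a polynomial in $U_q^{-1}$ of degree less than $2^{k+1}$, whose coefficients have absolute sum at most $2$. Therefore
\[
\sum_{i\ge0}\|\E(U^ig|\F_0)\|_1\le\prod_{q\in J}2^{k_q+2}\,\|Y\|_1\le4^d2^r\sqrt{\pi_r}=4^dr^{-d-1} .
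\]
Since $\sum_rr^{d-1}r^{-d-1}<\infty$, the projective series of $f$ converges absolutely in $\LL^1$. The coefficients of each $B_{q,k}$ add up to zero, so each $g$ has orthomartingale part zero. Thus $m=0$.

\smallskip\noindent\emph{Step 4: the conditional variance.} Given ${\mathcal E}$, the variable $|n|^{-1/2}S_n(Y_\ell)$ is centered Gaussian with variance
\[
W_n=\sum_r\frac1{|n|}\sum_{1\le i\le n}\xi_{r,i}^2\,|F_r(\ell,\zeta_{b(r),i})|^2,\qquad\E W_n\le9 .
\]
From now on the $\kappa_\nu$ are those of $k=\ell$. Let $s=\kappa_1+\kappa_2+\kappa_3$, so that $2^s\le|n|<2^{s+d}$.

The terms with $r>s/2$ all vanish, except on an event of probability at most $|n|\sum_{r>s/2}\pi_r\to0$. In the terms with $r\le s/2$, replace $\xi_{r,i}^2$ by its mean $1$. Conditioning on the $\zeta_{b,i}$, we see that the error in $\LL^1$ is at most
\[
\sum_{r\le s/2}\frac9r\min\big(2,(\pi_r|n|)^{-1/2}\big)\le\sum_{r\le s/2}\frac9r\min\big(2,\,2^{r-s/2}r^{d+1}\big)=O\Big(\frac{\log s}s\Big).
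\]

Put $R=\min(s/2,\ s-\max_\nu\kappa_\nu)$. We claim that
\begin{equation}\label{visible}
\chi_{r,\nu}(\ell)=\one_{\kappa_\nu<r\le R}\qquad\text{for }r\le s/2 .
\end{equation}
The two subtracted indicators in \eqref{chi} cannot both equal $1$, as this would give $s+\kappa_\nu<2r$. So $\chi_{r,\nu}(\ell)$ is the indicator of $\kappa_\nu<r\le\kappa_\nu+\min_{\nu'\ne\nu}\kappa_{\nu'}$. If $\kappa_\nu$ is one of the two smallest values, the upper bound equals $s-\max_{\nu'}\kappa_{\nu'}$. If it is the largest, the upper bound is at least $s/2$, and $\kappa_\nu<r$ forces $R=s/2$. This proves \eqref{visible}.

The diagonal terms in $\sum_{r\le s/2}|F_r|^2$ therefore add up to
\begin{equation}\label{identity}
\sum_{\nu=1}^3\kappa_\nu\sum_{\kappa_\nu<r\le R}r^{-2}=\sum_{\nu=1}^3\Big(1-\frac{\kappa_\nu}R\Big)_++o(1)=1+o(1).
\end{equation}
The last equality is the key to the construction. If $\max_\nu\kappa_\nu\le s/2$, the sum is $3-s/R=1$. Otherwise $R$ is the sum of the two smallest $\kappa_\nu$, the largest contributes nothing, and the sum is $2-1=1$.

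The only cross terms come from
\[
\langle v_{r,1}(\kappa_1,z),v_{r,2}(\kappa_2,z)\rangle=z\gamma_r\,a(\kappa_1/b)a(\kappa_2/b)+\gamma'_r\,a(\kappa_1/b)^2a(\kappa_2/b)^2 ,
\]
where $b=b(r)$. When this is nonzero we have $r>\max(\kappa_1,\kappa_2)$. By \eqref{visible}, the cross terms with $b(r)=b$ telescope to $2z\phi_b+\phi_b^2$, where
\[
\phi_b=a(\kappa_1/b)\,a(\kappa_2/b)\,c(\lfloor R\rfloor/b)\in[0,\delta] .
\]
At most one $b\in{\mathcal B}$ has $\phi_b\ne0$, and this $b$ tends to infinity with $n$. It satisfies $s\le4b$. Indeed, $\kappa_1,\kappa_2\in(0.9b,1.1b)$, so $s>4b$ would give $R>1.8b$ and $\phi_b=0$. Consequently $\zeta_{b,i}$ is constant on the rectangle $1\le i\le n$, except with probability at most $d\,2^{4b+1}2^{-5b}\to0$. Together with \eqref{identity}, this shows that
\[
W_n-(1+\phi(n)\zeta_n)^2\to0\quad\text{in probability},
\]
where $\phi(n)=\sum_b\phi_b\in[0,\delta]$ and $\zeta_n$ is a symmetric random sign.

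\smallskip\noindent\emph{Step 5: conclusion.} The variables $\sqrt{W_n}$ are bounded in $\LL^2$, so $\E\sqrt{W_n}\to1$. By Lemma \ref{slow}, $|n|^{-1/2}\E|S_n(f)|\to\sqrt{2/\pi}$. If $\delta=0$, then $W_n\to1$ in probability and the limit law is ${\mathcal N}(0,1)$.

Now take $\delta=1/100$ and let $b\to\infty$ in ${\mathcal B}$. Along rectangles $n\to\infty$ with $(\kappa_1,\kappa_2,\kappa_3)=(b,b,b)$, we have $R=3b/2$ and $\phi(n)=\delta$. The limit law is that of $(1+\delta\zeta)Z$, where $Z$ is standard normal and $\zeta$ is an independent symmetric sign. Along rectangles $n\to\infty$ with $\kappa_1=2b$, we have $\phi(n)=0$ and the limit law is that of $Z$. These two laws have variances $1+\delta^2$ and $1$, so $|n|^{-1/2}S_n(f)$ does not converge in law. \hfill$\square$

\end{document}
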